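\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\tKu}{\widetilde{\mathcal{K}u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
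\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{HH}

\begin{document}

\title{Kuznetsov components of nodal Fano threefolds are not birational invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two birational factorial Fano threefolds of Picard rank one, each with four nodes, whose Kuznetsov components are not equivalent. The crepant categorical resolutions of these components are not equivalent either. The threefolds are irrational quartic double solids. We explain the example by a categorical Torelli theorem: for every nodal quartic double solid, the resolved Kuznetsov component, taken up to Fourier--Mukai equivalence, determines the threefold up to isomorphism. We then exhibit a larger category, the Enriques envelope, which is preserved by Cremona transformations centred at nodes. For a very general double solid with at most seven nodes it determines the birational class, and we count the Kuznetsov components that share one envelope.
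\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The Kuznetsov component $\Ku(X)\subset D^b(X)$ of a Fano threefold $X$ is what remains of the derived category after the standard exceptional bundles are removed. In \cite{K09}, Kuznetsov conjectured that the components of index two threefolds $Y_d$ match those of index one threefolds $X_{4d+2}$. He proved this for $d=3,4,5$, where the matched threefolds are birational. For $d=2$, Zhang \cite{Zh} and Bayer--Perry \cite{BP} showed that a smooth quartic double solid and a smooth Gushel--Mukai threefold never have equivalent components. Kuznetsov and Shinder \cite{KS2} then corrected the conjecture by admitting nodal threefolds and crepant categorical resolutions.

Behind these results lies the expectation that $\Ku(X)$ is a birational invariant which refines the intermediate Jacobian. Blowing up a smooth threefold only adds exceptional objects or the derived category of a curve. Kuznetsov therefore proposed in \cite{K16} to treat the remaining part of $D^b(X)$, the \emph{Griffiths component}, as the analogue of the Clemens--Griffiths invariant. The Jordan--H\"older property, which would make this well defined for all varieties, is known to fail \cite{BBS,K13}. These counterexamples leave open the case that motivated the proposal.

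\begin{question}\label{question}
Let $X$ and $X'$ be irrational factorial Fano threefolds of Picard rank one with at most nodes. If $X$ and $X'$ are birational, are their Kuznetsov components, or the crepant categorical resolutions of these components, equivalent?
\end{question}

Factorial nodal threefolds belong in this question because they are outputs of the minimal model program, just as smooth ones are. We show that the answer is negative.

Let $Y\to\PP^3$ be a double cover branched along a quartic surface with $k\geq0$ nodes and no other singularities. We call $Y$ a \emph{nodal quartic double solid}, and put
\[
\Ku(Y)=\langle\cO_Y,\cO_Y(H)\rangle^\perp\subset D^b(Y).
\]
Let $Z\to Y$ be the blow-up of the nodes, with exceptional quadrics $Q_1,\dots,Q_k$. The crepant categorical resolution of $\Ku(Y)$ (see \cite{KS1,KS2}) is the smooth and proper category
\begin{equation}\label{eq:tKu}
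\tKu(Y)={}^\perp\big\langle\cO_{Q_i}(-1,-1),\cO_{Q_i}(-1,0)\big\rangle_{1\le i\le k}\cap\langle\cO_Z,\cO_Z(H)\rangle^\perp\subset D^b(Z).
\end{equation}
This involves a choice of ruling on each $Q_i$. Our statements hold for every choice.

\begin{theorem}\label{thm:main}
There exist factorial irrational quartic double solids $Y$ and $Y'$, each with four nodes, such that:
\begin{enumerate}
\item $Y$ and $Y'$ are birational;
\item there is no exact equivalence $\Ku(Y)\simeq\Ku(Y')$;
\item there is no exact equivalence $\tKu(Y)\simeq\tKu(Y')$.
\end{enumerate}
Neither $\tKu(Y)$ nor $\tKu(Y')$ contains an exceptional object or the derived category of a smooth projective curve.
\end{theorem}

The last sentence says that the two categories cannot be made equal by splitting off components of the kind created by blow-ups.

\subsection{Categorical Torelli theorem and the Enriques envelope}
The reason for the failure is that $\tKu(Y)$ remembers too much.

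\begin{theorem}\label{thm:torelli}
Let $Y$ and $Y'$ be arbitrary nodal quartic double solids. If there is a Fourier--Mukai equivalence $\tKu(Y)\simeq\tKu(Y')$, then $Y\cong Y'$.
\end{theorem}

No assumption is made here on the number or position of the nodes. To obtain a category that behaves better under birational maps, one has to enlarge $\tKu(Y)$. We define the \emph{Enriques envelope} of $Y$ by
\[
\cE_Y=\langle\cO_Z,\cO_Z(H),\cO_{Q_1},\dots,\cO_{Q_k}\rangle^\perp\subset D^b(Z).
\]
It consists of $\tKu(Y)$ and $k$ exceptional objects, and its Serre functor is an involution followed by $[2]$.

The cubic Cremona transformation centred at four suitably general nodes turns $Y$ into another nodal quartic double solid, birational to $Y$ (Proposition~\ref{prop:cremona}). We say that two double solids are \emph{Cremona equivalent} if they are connected by a chain of such transformations. The term \emph{Hodge general} below refers to an explicit condition on periods (Definition~\ref{def:general}), which is satisfied by the very general member of a family of dimension $19-k$.

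\begin{theorem}\label{thm:envelope}
Let $Y$ and $Y'$ be nodal quartic double solids.
\begin{enumerate}
\item If $Y$ and $Y'$ are Cremona equivalent, there is a Fourier--Mukai equivalence $\cE_Y\simeq\cE_{Y'}$.
\item If $Y$ is Hodge general with $k\leq7$ nodes, the converse holds. In particular, a Fourier--Mukai equivalence $\cE_Y\simeq\cE_{Y'}$ forces $Y'$ to be birational to $Y$.
\item For $Y$ as in \textup{(2)}, the Cremona class of $Y$ consists of exactly $\big(1+\binom k4\big)\big(1+\binom k6\big)$ isomorphism classes. This number is $2,6,32,288$ for $k=4,5,6,7$. All these threefolds are factorial, and no two of their categories $\tKu$ are Fourier--Mukai equivalent.
\end{enumerate}
\end{theorem}

By (1), all these inequivalent categories occur in $D^b(Z)$ for a single smooth threefold $Z$, each as the complement of $2k+2$ exceptional objects. If one allows arbitrary exceptional collections, even the Euler form of the complement changes.

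\begin{theorem}\label{thm:three}
Let $Y$ be Hodge general with three nodes. The derived category of the irrational threefold $Z$ has a semiorthogonal decomposition into $\tKu(Y)$ and eight exceptional objects, and another into a category $\cC$ and six exceptional objects. Neither $\tKu(Y)$ nor $\cC$ contains an exceptional object or the derived category of a curve. No refinements of these two decompositions have the same components up to order and equivalence.
\end{theorem}

We outline the proofs. The equivariant category of $\cE_Y$ is the derived category of the K3 surface $S$ that resolves the branch quartic. A Cremona transformation preserves $S$ and $\cE_Y$, but changes the $k$ exceptional objects that cut out $\tKu(Y)$. These objects can be recovered from $3$-spherical objects of $\tKu(Y)$. Their Mukai vectors then determine the quartic polarization, which gives Theorem~\ref{thm:torelli}. To exclude all exact equivalences in Theorem~\ref{thm:main}, we take a quartic containing a line. Its ideal sheaf is an object of $(-1)$-class fixed by the Serre functor up to shift. A parity argument on $S$ shows that no such object exists for the Cremona transform.

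We do not treat Question~\ref{question} for smooth Fano threefolds. We also do not prove that $\cE_Y$ is preserved by \emph{all} birational maps between nodal quartic double solids. That remains a natural question.

\subsection{Prior and related work}
\subsubsection{Birational invariance}
Kuznetsov and Perry \cite{KP23} proved that period partners and duals of a Gushel--Mukai threefold, which are birational to it, have equivalent Kuznetsov components. The relation between categorical resolutions and birational geometry for one-nodal Gushel--Mukai varieties is studied in \cite{GRZ}. The counterexamples to the Jordan--H\"older property in \cite{BBS} and \cite{K13} live on a Godeaux surface and on a rational threefold, respectively.

\subsubsection{Categorical Torelli theorems}
For smooth quartic double solids, see \cite{BT,APR,FLZ,DJR}. The passage to a K3 cover rests on \cite{KP17}. Its use for comparing Kuznetsov components through Mukai lattices is due to Bayer and Perry \cite{BP}, and it also appears in \cite{DJR}.

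\subsubsection{Enriques surfaces and symmetroids}
The idea of recovering an Enriques category from the complement of orthogonal exceptional objects, by classifying $3$-spherical objects, is due to Li, Nuer, Stellari and Zhao \cite{LNSZ}, who applied it to Enriques surfaces. Section~\ref{sec:spherical} adapts their argument. Ingalls and Kuznetsov \cite{IK} related Artin--Mumford double solids to nodal Enriques surfaces. The action of Cremona transformations on nodal quartics goes back to Coble \cite{Co}; see also \cite{DO}. Our count follows the method of \cite{HLOY} for Fourier--Mukai partners of K3 surfaces.

\subsection{Organization of the paper}
Section~\ref{sec:geometry} contains the geometry of Cremona transformations and the construction of the examples. In Section~\ref{sec:envelope} we recover $\cE_Y$ from $\tKu(Y)$, and in Section~\ref{sec:K3} we study its K3 cover. Theorem~\ref{thm:torelli} is proved in Section~\ref{sec:torelli}, Theorems~\ref{thm:envelope} and~\ref{thm:three} in Section~\ref{sec:cremona}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

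We work over $\C$. Functors are $\C$-linear and derived. In a decomposition $\langle\cA,\cB\rangle$ there are no morphisms from $\cB$ to $\cA$, and $\bL$, $\bR$ denote mutations. An equivalence of admissible subcategories is \emph{Fourier--Mukai} if it is induced by a kernel. Equivalently, it lifts to the dg enhancements inherited from the ambient varieties.

\section{Nodal quartic double solids and geometry of Cremona transformations}\label{sec:geometry}

\subsection{Nodal quartic double solids}
Let $B\subset\PP^3$ be the branch quartic of $Y$, with nodes $p_1,\dots,p_k$. Let $P\to\PP^3$ be the blow-up of these points, with exceptional planes $E_i$, and put
\[
M=2H-\sum_{i=1}^kE_i.
\]
The strict transform $S\in|2M|$ of $B$ is a smooth K3 surface. The blow-up $\pi\colon Z\to Y$ of the nodes is also the double cover $f\colon Z\to P$ branched along $S$, and $Q_i=f^{-1}(E_i)$. We write $j\colon S\to Z$ for the ramification divisor. We write $\tau$ for the covering involution, and also for the induced functor. Omitting pullbacks from the notation for divisors, we have
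\[
\omega_Z\cong\cO_Z(-M)\cong\cO_Z(-S),\qquad \cO_{Q_i}(Q_i)\cong\omega_Z|_{Q_i}\cong\cO_{Q_i}(-1,-1).
\]
Let $h$ and $c_i$ be the classes on $S$ of $H$ and of the conic $C_i=S\cap E_i$. They are pairwise orthogonal, with $h^2=4$ and $c_i^2=-2$. The corresponding data for a second double solid $Y'$ carry primes.

We use two known facts. If the nodes impose independent conditions on quadrics, then $Y$ is factorial \cite{Cl}. If $k\leq6$, then $Y$ is irrational \cite{CPS}.

\begin{lemma}\label{lem:classes}
The only classes in $\Pic(S)$ of square $-2$ orthogonal to $h$ are $\pm c_i$. There is no $e\in\Pic(S)$ with $e^2=0$ and $e\cdot h=2$.
\end{lemma}

\begin{proof}
A class of square $-2$ is effective up to sign. If it has degree zero, it is supported on the curves $C_i$, which gives the first claim. A class $e$ as in the second claim has $h^0(e)\geq2$ by Riemann--Roch. The moving part of $|e|$ would cover $B$ by lines or conics, but $S$ is not uniruled.
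\end{proof}

\subsection{Cremona transformations}
\begin{definition}
Four nodes of $B$ form a \emph{regular quadruple} if they are not coplanar and each plane through three of them cuts $B$ in an integral curve.
\end{definition}

Suppose that $p_1,\dots,p_4$ is a regular quadruple, and take these points as the coordinate points. The equation $F(x_1,\dots,x_4)$ of $B$ has degree at most two in each variable. Hence
\[
F'(x)=(x_1x_2x_3x_4)^2\,F(x_1^{-1},\dots,x_4^{-1})
\]
is again a quartic form. Let $B'$ be its zero locus. The double solid $Y'$ branched along $B'$ is the \emph{Cremona transform} of $Y$.

\begin{proposition}\label{prop:cremona}
The threefold $Y'$ is a nodal quartic double solid with $k$ nodes. There is an Atiyah flop $Z\dashrightarrow Z'$ in twelve disjoint curves, which miss $S$ and the $Q_l$ with $l>4$. In particular $Y$ and $Y'$ are birational and $S\cong S'$. Under the flop,
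\begin{equation}\label{eq:cremona}
H'=3H-2(Q_1+\dots+Q_4),\qquad Q_i'=H+Q_i-(Q_1+\dots+Q_4)\quad(i\leq4),\qquad Q_l'=Q_l\quad(l>4).
\end{equation}
The same formulas relate $h',c_i'$ to $h,c_i$.
\end{proposition}

\begin{proof}
An integral plane quartic contains no line and has at most three singular points. So $B$ contains no edge of the coordinate tetrahedron, and the remaining nodes lie off the coordinate planes. Let $P'$ be the blow-up of $\PP^3$ at the coordinate points and at the images of the remaining nodes. The standard Cremona transformation lifts to the Atiyah flop $P\dashrightarrow P'$ of the strict transforms of the six edges. It acts on divisor classes as in \eqref{eq:cremona}.

Since $M$ has degree zero on the flopping curves, $S$ is disjoint from them. So $S$ maps isomorphically onto the member $S'\in|2M'|$ defined by $F'$. The tangent cone of $B'$ at the first coordinate point is
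\[
(x_2x_3x_4)^2F(0,x_2^{-1},x_3^{-1},x_4^{-1})=0.
\]
This conic is integral because $B\cap\{x_1=0\}$ is. So the point is a node, and so are the other three coordinate points. The remaining nodes lie where the transformation is an isomorphism. As $S'$ is smooth, $B'$ has no further singularities.

Finally, $F'$ differs from the transform of $F$ by a square, so the flop lifts to the double covers. These are \'etale near the flopping curves, so each of the six curves has two disjoint preimages.
\end{proof}

\subsection{Hodge general double solids}
Let $T(S)$ denote the transcendental lattice of $S$.

\begin{definition}\label{def:general}
We call $Y$ \emph{Hodge general} if $\Pic(S)$ is generated by $h,c_1,\dots,c_k$ and the only Hodge isometries of $T(S)$ are $\pm1$.
\end{definition}

\begin{lemma}\label{lem:general}
For $k\leq7$ there is a family of $k$-nodal quartic double solids with $19-k$ moduli whose very general member is Hodge general. If $Y$ is Hodge general with $k\leq7$ nodes, then $Y$ is factorial, any four nodes form a regular quadruple, and every Cremona transform of $Y$ is Hodge general.
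\end{lemma}

\begin{proof}
The lattice $\Pi_k=\langle4\rangle\oplus\langle-2\rangle^{\oplus k}$, with basis $h,c_1,\dots,c_k$, embeds primitively in the K3 lattice \cite{Nik}. Its period domain has dimension $19-k$. A very general period gives a K3 surface with $\Pic(S)=\Pi_k$ and with no Hodge isometries of $T(S)$ other than $\pm1$. After reflections and sign changes, $h$ is nef and the $c_i$ are effective. All degrees with respect to $h$ are divisible by four. By \cite{SD}, $|h|$ is therefore a birational morphism onto a quartic, and it contracts exactly $k$ disjoint $(-2)$-curves, of classes $c_i$.

Now let $Y$ be Hodge general. All curves on $B$ have degree divisible by four, so all plane sections are integral. Hence no four nodes are coplanar, and every quadruple is regular. No three nodes are collinear, since $B$ contains no line. At most seven points of $\PP^3$ in linearly general position impose independent conditions on quadrics, so $Y$ is factorial. The last claim follows from \eqref{eq:cremona}.
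\end{proof}

\subsection{Double solids with a line in the branch locus}
\begin{proposition}\label{prop:example}
There is a quartic $B$ whose singularities are exactly four nodes, forming a regular quadruple, such that:
\begin{enumerate}
\item $B$ contains a line that misses the nodes;
\item $D\cdot c_i$ is even for every $D\in\Pic(S)$ and every $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be the blow-up of the four coordinate points. The sections $z_{ab}=x_ax_b$ of $M$ map $P$ onto
\[
V=\{z_{12}z_{34}=z_{13}z_{24}=z_{14}z_{23}\}\subset\PP^5.
\]
This map contracts the six edges to the singular points of $V$ and is an isomorphism elsewhere. The $E_i$ and the coordinate planes map onto eight planes in $V$. The system $|2M|$ is the system of quadric sections of $V$, and it has dimension $18$.

Let $\ell\subset\PP^3$ be a line disjoint from the edges. Its image is a smooth conic $\Gamma$ in the smooth locus of $V$, which meets each of the eight planes in at most one reduced point. The quadric sections containing $\Gamma$ form a system of dimension $13$ with base scheme $\Gamma$. A general member $S$ misses the singular points of $V$ and is smooth away from $\Gamma$ by Bertini's theorem. It is smooth along $\Gamma$ because $N^\vee_{\Gamma/V}(2)$ is a globally generated bundle of rank two on a curve. On each of the eight planes the base scheme is empty or a reduced point, so $S$ cuts a smooth conic there. Thus the image $B\subset\PP^3$ of $S$ has exactly four nodes, they form a regular quadruple, and (1) holds.

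The pairs $(B,\ell)$ obtained in this way form an irreducible family of dimension $13+4=17$. A nodal quartic contains finitely many lines, and the group preserving the set of coordinate points has dimension three. So the family has $14$ moduli. Quasi-polarized K3 surfaces of Picard rank at least $7$ form a countable union of families of dimension $13$. We may therefore choose $B$ so that
\[
R=\langle h,\ell\rangle\oplus\langle c_1,\dots,c_4\rangle
\]
has finite index in $\Pic(S)$.

The first summand has discriminant $-9$. If the index were even, $\Pic(S)$ would contain $\frac12\sum_{i\in I}c_i$ for some nonempty $I$. Since $\Pic(S)$ is an even lattice, this forces $|I|=4$. The class then has square $-2$, contrary to Lemma~\ref{lem:classes}. So the index is odd. Every class of $R$ meets each $c_i$ evenly, and (2) follows.
\end{proof}

\section{The Enriques envelope of the Kuznetsov component}\label{sec:envelope}

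\subsection{The Serre functor}
Put
\[
\cB_P=\langle\cO_P,\cO_P(H),\cO_{E_1},\dots,\cO_{E_k}\rangle,\qquad
\cB=\langle\cO_Z,\cO_Z(H),\cO_{Q_1},\dots,\cO_{Q_k}\rangle,
\]
so that $\cE_Y=\cB^\perp$. The next lemma is an instance of the construction in \cite{K19}. We include the proof because we also need it on the singular threefold $Y$.

\begin{lemma}\label{lem:serre}
\leavevmode
\begin{enumerate}
\item $D^b(P)=\langle\cB_P(-M),\cB_P\rangle$, and $f^*$ is an equivalence from $\cB_P$ to $\cB$.
\item The Serre functor of $\cE_Y$ is $\tau[2]$.
\item If $F\in\Ku(Y)$ is perfect, then $\Hom(F,G)^\vee\cong\Hom(G,\tau F[2])$ naturally in $G\in\Ku(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Orlov's blow-up formula gives
\[
D^b(P)=\big\langle\cO,\cO(H),\cO(2H),\cO(3H),\{\cO_{E_i}\},\{\cO_{E_i}(1)\}\big\rangle.
\]
Mutating $\cO(2H)$ and $\cO(3H)$ to the right through $\{\cO_{E_i}\}$ turns them into $\cO(M)$ and $\cO(M+H)$. The result is $\langle\cB_P,\cB_P(M)\rangle$, and we twist by $-M$. The second claim follows from $f_*\cO_Z=\cO_P\oplus\cO_P(-M)$.

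(2) The scheme $Z\times_PZ$ is the union of the diagonal and the graph of $\tau$, which meet along $S$. The corresponding exact sequence of kernels gives functorial triangles
\[
F\otimes\omega_Z\longrightarrow f^*f_*F\longrightarrow\tau F.
\]
Let $F,G\in\cE_Y$. By adjunction, $f_*F\in\cB_P^\perp=\cB_P(-M)$. So $f^*f_*F\in\cB\otimes\omega_Z$, and $\RHom(G,f^*f_*F)=0$ by Serre duality. Therefore
\[
\Hom(G,\tau F[2])\cong\Hom(G,F\otimes\omega_Z[3])\cong\Hom(F,G)^\vee.
\]

(3) Repeat the proof of (2) for $Y\to\PP^3$, with $2H$ and $\langle\cO,\cO(H)\rangle$ in place of $M$ and $\cB_P$. Serre duality on the Gorenstein threefold $Y$ applies because one of the two arguments is perfect each time it is used.
\end{proof}

Let $L_i=\cO_{Q_i}(-1,0)$. For line bundles $N,N'$ on $Q_i$, the complex $\RHom_Z(N,N')$ is an extension of the cohomology complexes of $N^{-1}\otimes N'$ and of $N^{-1}\otimes N'(-1,-1)[-1]$. It follows that the $L_i$ are completely orthogonal exceptional objects of $\cE_Y$. Serre duality gives ${}^\perp\cO_{Q_i}(-1,-1)=\cO_{Q_i}^\perp$. Comparing with \eqref{eq:tKu}, we obtain
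\begin{equation}\label{eq:sod}
\cE_Y=\langle L_1,\dots,L_k,\tKu(Y)\rangle.
\end{equation}

\subsection{Spherical objects}\label{sec:spherical}
Write $\cA=\tKu(Y)$, and let $\rho\colon\cE_Y\to\cA$ be the right adjoint of the inclusion. Then $\rho(L_i)=0$, and the Serre functor of $\cA$ is $S_\cA=\rho\,\tau[2]$. Lemma~\ref{lem:serre} gives $\RHom(\tau L_i,L_i)=\C[-2]$. Define $K_i$ by the triangle
\begin{equation}\label{eq:K}
K_i\longrightarrow\tau L_i\longrightarrow L_i[2]
\end{equation}
whose second arrow is nonzero. Then $\RHom(K_i,L_l)=0$ for all $l$. Thus $K_i\in\cA$ and $K_i=\rho(\tau L_i)$.

\begin{lemma}\label{lem:spherical}
The objects $F\in\cA$ with $\Hom(F,F)=\C$, $\Ext^{<0}(F,F)=0$ and $S_\cA F\cong F[3]$ are exactly the shifts of $K_1,\dots,K_k$.
\end{lemma}

\begin{proof}
From \eqref{eq:K} we get $\RHom(K_i,K_i)=\RHom(K_i,\tau L_i)=\C\oplus\C[-3]$. Applying $\rho\tau$ to \eqref{eq:K} gives $\rho\tau K_i\cong K_i[1]$. So $K_i$ has the three properties.

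Conversely, let $F$ have these properties. Then $\rho\tau F\cong F[1]$, so the counit is a morphism $\phi\colon F[1]\to\tau F$. By \eqref{eq:sod} its cone is $\bigoplus_iV_i\otimes L_i$ for some graded vector spaces $V_i$. The composite $\tau\phi\circ\phi[1]\colon F[2]\to F$ vanishes because it has negative degree. The octahedral axiom gives a triangle
\[
\bigoplus_iV_i\otimes L_i[1]\longrightarrow F\oplus F[3]\longrightarrow\bigoplus_iV_i\otimes\tau L_i.
\]
Applying $\rho$, we find $F\oplus F[3]\cong\bigoplus_iV_i\otimes K_i$. By the Krull--Schmidt theorem, $F$ is a shift of some $K_i$.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $\Phi\colon\tKu(Y)\to\tKu(Y')$ be a Fourier--Mukai equivalence. Then $k=k'$. After renumbering the nodes, $\Phi$ extends to a Fourier--Mukai equivalence $\cE_Y\to\cE_{Y'}$ that takes each $L_i$ to a shift of $L_i'$.
\end{proposition}

\begin{proof}
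The $K_i$ have disjoint supports, so no two are shifts of each other. Equivalences commute with Serre functors. By Lemma~\ref{lem:spherical}, we have $k=k'$, and we may assume that $\Phi(K_i)\cong K_i'[n_i]$.

By \cite[Section 4]{KL}, the dg enhancement of $\cE_Y$ is obtained by gluing $k$ orthogonal exceptional objects to $\cA$ along the dg modules $\RHom(L_i,-)|_\cA$. Up to quasi-equivalence, the gluing depends only on the quasi-isomorphism classes of these modules. For $F\in\cA$ we have $\RHom(\tau L_i,F)\cong\RHom(F,L_i[2])^\vee=0$. Hence composition with the morphism $L_i\to K_i[-1]$ from \eqref{eq:K} is a quasi-isomorphism
\[
\RHom(K_i[-1],-)|_\cA\longrightarrow\RHom(L_i,-)|_\cA.
\]
The same holds for $Y'$. So $\Phi$ matches the gluing module of $L_i$ with that of $L_i'[n_i]$, and therefore extends as claimed.
\end{proof}

\section{The K3 cover of the Enriques envelope}\label{sec:K3}

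\subsection{The equivariant category}
Let $\mu_2$ act on $Z$ by $\tau$. Let $\cE_Y^{\mu_2}\subset D^b_{\mu_2}(Z)$ be the category of equivariant complexes whose underlying object lies in $\cE_Y$. Part (1) below is a case of the main theorem of \cite{KP17}. We recall its proof in order to identify the adjoint functor.

\begin{proposition}\label{prop:cover}
\leavevmode
\begin{enumerate}
\item There is an equivalence $D^b(S)\simeq\cE_Y^{\mu_2}$. Under it, the forgetful functor $U\colon D^b(S)\to\cE_Y$ is left adjoint to $j^*\colon\cE_Y\to D^b(S)$.
\item If $F\in\cE_Y$ satisfies $\Hom(F,F)=\C$ and $\tau F\cong F$, then $F\cong U(G)$ for some $G\in D^b(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\varepsilon$ be the sign character. The equivariant canonical bundle of $Z$ is $f^*\cO(-M)\otimes\varepsilon$. Moving the last component to the left by the Serre functor, and then mutating, we get
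\[
D^b_{\mu_2}(Z)=\langle\cE_Y^{\mu_2},\cB,\cB\otimes\varepsilon\rangle
=\langle\cB(-M),\cE_Y^{\mu_2},\cB\rangle
=\langle f^*D^b(P),\bR_\cB\cE_Y^{\mu_2}\rangle.
\]
The last step uses Lemma~\ref{lem:serre}(1). On the other hand, $D^b_{\mu_2}(Z)=\langle f^*D^b(P),j_*D^b(S)\rangle$, with $f^*$ and $j_*$ fully faithful \cite[Theorem 4.1]{KP17}. Hence $G\mapsto\bL_\cB\,j_*(G(M))[-1]$ is an equivalence from $D^b(S)$ to $\cE_Y^{\mu_2}$. For $F\in\cE_Y=\cB^\perp$, the formula $j^!F=j^*F(M)[-1]$ gives
\[
\RHom(U(G),F)=\RHom\big(j_*(G(M))[-1],F\big)=\RHom(G,j^*F).
\]

(2) The induced equivariant object $F\oplus\tau F$ has endomorphism algebra $\Hom(F,F)\oplus\Hom(F,\tau F)\cong\C[t]/(t^2-1)$. So it is a sum of two nonzero equivariant objects. By the Krull--Schmidt theorem, each has underlying object $F$.
\end{proof}

\subsection{Mukai vectors}
Let $\widetilde H(S,\Z)$ be the Mukai lattice, with pairing $((r,D,s),(r',D',s'))=D\cdot D'-rs'-r's$. Thus $\chi(G,G')=-(v(G),v(G'))$. Put
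\begin{equation}\label{eq:vectors}
a_1=(1,0,-1),\qquad a_2=(-1,h,-1),\qquad\delta=(2,-h,2),
\end{equation}
and identify $c_i$ with $(0,c_i,0)$. These vectors are pairwise orthogonal, and
\begin{equation}\label{eq:congruence}
a_1^2=a_2^2=2,\qquad\delta^2=-4,\qquad a_1+a_2=(0,h,-2)\equiv\delta\pmod{2\widetilde H(S,\Z)}.
\end{equation}
The lattice $\Lambda=\Z a_1\oplus\Z a_2$ is primitive because $h$ is. For $F\in\cE_Y$ we write $w(F)=v(j^*F)$.

\begin{lemma}\label{lem:mukai}
\leavevmode
\begin{enumerate}
\item $w(L_i)=c_i$.
\item $-(w(F),w(G))=\chi(F,G)+\chi(F,\tau G)$ for all $F,G\in\cE_Y$.
\item The vectors $w(F)$, $F\in\cE_Y$, span the rational subspace $N=\langle a_1,a_2,c_1,\dots,c_k\rangle_\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $C_i$ has bidegree $(1,1)$ on $Q_i$, so $j^*L_i$ is a line bundle of degree $-1$ on it. This gives (1). Since $S\in|-K_Z|$, we have
\[
\chi(j^*F,j^*G)=\chi(F,G)-\chi(F,G\otimes\omega_Z)=\chi(F,G)+\chi(G,F).
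\]
Now (2) follows from Lemma~\ref{lem:serre}(2).

For (3), identify the rational numerical Grothendieck group of $Z$ with $H^{\rm ev}(Z,\Q)$. Its $\tau$-invariant part is $H^{\rm ev}(P,\Q)$, of dimension $2k+4$. The invariant classes in $\cE_Y$ therefore form a space of dimension $k+2$. As $w(F)=w(\tau F)$, the span of the $w(F)$ has dimension at most $k+2$.

Consider the classes $1-\frac12H^2$ and $H-\frac12H^2-\frac13H^3$. They are right orthogonal to $\cO_{Q_i}$ because they come from $\PP^3$. They are right orthogonal to $\cO_Z$ and $\cO_Z(H)$ by Riemann--Roch, which here reads
\[
\chi(b_0+b_1H+b_2H^2+b_3H^3)=b_0+\tfrac53b_1+2b_2+2b_3.
\]
So they are rational classes in $\cE_Y$. Their restrictions to $S$ have Mukai vectors $a_1$ and $a_1+a_2$. Together with (1), this proves (3).
\end{proof}

\begin{corollary}\label{cor:euler}
Let $Y$ be factorial. Then $\chi(F,G)=-\frac12(w(F),w(G))$ on $\cE_Y$. The Euler form on the numerical Grothendieck group of $\tKu(Y)$ is symmetric and negative definite. In particular, $\tKu(Y)$ contains no exceptional object, and $\cE_Y$ does not contain the derived category of a smooth projective curve.
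\end{corollary}

\begin{proof}
Since $\Pic(Z)$ is generated by $H$ and the $Q_i$, the involution acts trivially on $H^{\rm ev}(Z,\Q)$. The formula follows from Lemma~\ref{lem:mukai}(2). If $F\in\tKu(Y)$, then $w(F)$ is orthogonal to every $c_i$, so it lies in the positive definite lattice $\Lambda$. If $w(F)=0$, then $F$ is numerically trivial. For the last claim, note that the Euler form of a curve is not symmetric.
\end{proof}

\subsection{Lifting equivalences}
\begin{proposition}\label{prop:lift}
Let $\Phi\colon\cE_Y\to\cE_{Y'}$ be a Fourier--Mukai equivalence. There is a Hodge isometry $g\colon\widetilde H(S,\Z)\to\widetilde H(S',\Z)$ with $g(w(F))=w(\Phi F)$ for all $F\in\cE_Y$. In particular, $g(N)=N'$.
\end{proposition}

\begin{proof}
We use two results on a smooth and proper dg category with a $\mu_2$-action whose generator, shifted by $[2]$, is the Serre functor.

First, its Hochschild cohomology is a direct summand of that of the equivariant category \cite{Per}. By Proposition~\ref{prop:cover}, this gives $\HH^{<0}(\cE_Y)=0$ and $\HH^0(\cE_Y)=\C$, and the same for $Y'$.

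Second, under this condition on $\HH^{\leq0}$, any equivalence between two such categories can be made $\mu_2$-equivariant \cite[Sections 3 and 4]{BP}. Indeed, it intertwines the generators because it commutes with Serre functors, and the remaining obstruction lies in $H^2(\mu_2,\C^\times)=0$.

So $\Phi$ induces a Fourier--Mukai equivalence $\Psi\colon D^b(S)\to D^b(S')$ with $U'\Psi\cong\Phi U$. Passing to right adjoints gives $\Psi j^*\cong j'^*\Phi$. Let $g$ be the Hodge isometry induced by $\Psi$. The last claim follows from Lemma~\ref{lem:mukai}(3).
\end{proof}

\section{Categorical Torelli theorem for nodal quartic double solids}\label{sec:torelli}

The main point is that $\delta$ is determined by $\Lambda$ and the Hodge structure, whatever the Picard rank of $S$.

\begin{lemma}\label{lem:delta}
Let $x\in\widetilde H(S,\Z)$ be an algebraic class orthogonal to $\Lambda$, with $x^2=-4$ and $x\equiv\delta\pmod2$. Then $x=\pm\delta$.
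\end{lemma}

\begin{proof}
The classes $u_\pm=\frac12(\delta\pm x)$ are integral, algebraic and orthogonal to $\Lambda$, and $u_+^2+u_-^2=-4$. The algebraic Mukai lattice has two positive directions, so its sublattice orthogonal to $\Lambda$ is even and negative definite. If $x\neq\pm\delta$, it follows that $u_+^2=u_-^2=-2$.

By \eqref{eq:vectors}, an algebraic class of square $-2$ orthogonal to $\Lambda$ has the form $(r,D,r)$ with
\[
D\cdot h=-2r,\qquad D^2=2r^2-2.
\]
The Hodge index theorem gives $D^2\leq r^2$, so $|r|\leq1$. Since $u_++u_-=\delta$ has rank two, both classes have $r=1$. Then $e=-D$ satisfies $e^2=0$ and $e\cdot h=2$. This contradicts Lemma~\ref{lem:classes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
Propositions~\ref{prop:extend} and~\ref{prop:lift} give a Hodge isometry $g$ with $g(N)=N'$ and $g(c_i)=\pm c_i'$. The lattice $\Lambda$ consists of the integral vectors of $N$ orthogonal to all the $c_i$, so $g(\Lambda)=\Lambda'$. Its only vectors of square two are $\pm a_1,\pm a_2$. Therefore $g(a_1+a_2)\equiv a_1'+a_2'\pmod2$. By \eqref{eq:congruence}, Lemma~\ref{lem:delta} applies to $x=g^{-1}(\delta')$, and so $g(\delta)=\pm\delta'$.

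The orthogonal complement of $a_1,a_2,\delta$ is the primitive cohomology $h^\perp\subset H^2(S,\Z)$. Hence $g$ restricts to a Hodge isometry $h^\perp\to h'^\perp$. The discriminant groups of these lattices are $\Z/4$, whose only automorphisms are $\pm1$. So one of $\pm g|_{h^\perp}$ extends to a Hodge isometry $H^2(S,\Z)\to H^2(S',\Z)$ that takes $h$ to $h'$. By the global Torelli theorem for quasi-polarized K3 surfaces \cite{Huy}, we have $(S,h)\cong(S',h')$. Thus $B$ and $B'$ are projectively equivalent, and $Y\cong Y'$.
\end{proof}

\begin{remark}
Coble \cite{Co} found that a general quartic symmetroid is Cremona equivalent to $2^8\cdot51=13056$ projectively distinct symmetroids. By Theorem~\ref{thm:torelli}, the corresponding birational Artin--Mumford double solids have pairwise Fourier--Mukai inequivalent categories $\tKu$. We do not use this below.
\end{remark}

\section{Enriques envelopes of Cremona equivalent double solids}\label{sec:cremona}

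\subsection{Invariance of the envelope}
In $D^b(Z)=\langle\cE_Y,\cB\rangle$, mutate $\cE_Y$ to the right through $\cO_Z$, and then move $\cO_Z$ to the far right by the inverse Serre functor. We obtain
\begin{equation}\label{eq:B1}
\bR_{\cO_Z}\cE_Y=\cB_1^\perp,\qquad\text{where}\quad\cB_1=\langle\cO_Z(H),\cO_{Q_1},\dots,\cO_{Q_k},\cO_Z(M)\rangle.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}(1)]
It suffices to treat one Cremona transform $Y'$, centred at $p_1,\dots,p_4$. Let $p\colon W\to Z$ and $p'\colon W\to Z'$ be the blow-ups of the flopping curves. By \cite{BO}, the functor $\Theta=p_*p'^*\colon D^b(Z')\to D^b(Z)$ is an equivalence. It takes $\cO_{Q_l'}$ to $\cO_{Q_l}$ for $l>4$.

Let $D$ be a divisor on $Z$ of degree $0$ or $1$ on each flopping curve, and let $D'$ be its strict transform. Then $p'^*D'-p^*D$ is a sum of distinct exceptional divisors of $p$. Therefore $\Theta(\cO(D'))=\cO(D)$.

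Put $M_0=2H-Q_1-\dots-Q_4$. Below, $i$ ranges over $1,\dots,4$ and $l$ over $5,\dots,k$. The restriction sequences for the exceptional quadrics show that $\cB_1$ is generated by
\begin{equation}\label{eq:generators}
\cO(M_0),\qquad\cO(H-Q_i),\qquad\cO(H),\qquad\cO_{Q_l}.
\end{equation}
In the same way, $\cB'$ is generated by $\cO$, $\cO(-Q_i')$, $\cO(H'-Q_1'-\dots-Q_4')$ and $\cO_{Q_l'}$. So $\cB'(M_0')$ is generated by
\[
\cO(M_0'),\qquad\cO(M_0'-Q_i'),\qquad\cO(2M_0'-H'),\qquad\cO_{Q_l'}.
\]
By \eqref{eq:cremona}, these divisors are the strict transforms of $M_0$, $H-Q_i$ and $H$. The latter have degree $0$ or $1$ on each flopping curve. Hence $\Theta$ takes the second list to \eqref{eq:generators}, and $\Theta(\cB'(M_0'))=\cB_1$. Taking right orthogonals and using \eqref{eq:B1}, we get the Fourier--Mukai equivalence
\[
\cE_{Y'}\longrightarrow\cE_Y,\qquad F\longmapsto\bL_{\cO_Z}\Theta(F(M_0')).\qedhere
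\]
\end{proof}

\subsection{Counting Kuznetsov components}
Let $\Pi_k=\langle h,c_1,\dots,c_k\rangle$ be as in Lemma~\ref{lem:general}. For a set $I$ of four indices, put
\[
\alpha_I=h-\sum_{i\in I}c_i,\qquad s_I(x)=x+\tfrac12(x\cdot\alpha_I)\,\alpha_I.
\]
The reflection $s_I$ is the change of basis \eqref{eq:cremona}. The discriminant group $\Delta=\Pi_k^*/\Pi_k$ is generated by $\eta=h/4$ and $e_i=c_i/2$. Writing $e_J=\sum_{i\in J}e_i$, its quadratic form is
\[
q(a\eta+e_J)=\frac{a^2}4-\frac{|J|}2\in\Q/2\Z.
\]

\begin{lemma}\label{lem:group}
For $k\leq7$, the group $O(\Delta)$ is generated by $-1$, the symmetric group $\mathfrak S_k$ and the $s_I$. The subgroup $\{\pm1\}\times\mathfrak S_k$ has index $\big(1+\binom k4\big)\big(1+\binom k6\big)$.
\end{lemma}

\begin{proof}
Let $G$ be the subgroup generated by the listed elements. The elements with $q=\frac14$ are $\pm\eta+e_J$ with $|J|\in\{0,4\}$. Since $s_I(\eta)=-\eta+e_I$, they form a single $G$-orbit, of size $2\big(1+\binom k4\big)$.

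The stabilizer of $\eta$ in $O(\Delta)$ is the orthogonal group of $\eta^\perp=\langle e_1,\dots,e_k\rangle$. Its elements correspond to ordered bases $e_{J_1},\dots,e_{J_k}$ with $|J_a|\in\{1,5\}$ and $|J_a\cap J_b|$ even for $a\neq b$. A singleton in such a basis is disjoint from all the other sets. Removing the singletons leaves $n$ five-element subsets of a set of $n$ indices, with pairwise even intersections.

For $0<n\leq5$ there are too few such subsets. For $n=6$ we must take all six, and they do form a basis. For $n=7$ the complements would be seven pairs in a seven-element set, any two of which meet, and this is impossible. So there are $1+\binom k6$ unordered bases. This gives the index.

The vectors $\alpha_{1234},\alpha_{1256},\alpha_{3456}$ are pairwise orthogonal. The product $s$ of their reflections satisfies
\[
s(h)=7h-4(c_1+\dots+c_6),\qquad s(c_1)=2h-c_2-(c_1+\dots+c_6).
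\]
So $-s$ fixes $\eta$ and produces the nonstandard basis attached to $\{1,\dots,6\}$. Its conjugates under $\mathfrak S_k$ produce the others. Thus $G$ contains the stabilizer of $\eta$, and $G=O(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}(2) and (3)]
Let $\mathcal Y$ be the set of isomorphism classes of Hodge general $k$-nodal double solids $Y'$ such that $T(S')$ is Hodge isometric to $T(S)$. By Lemma~\ref{lem:general}, it contains the Cremona class of $Y$.

Suppose that $\cE_{Y'}$ is Fourier--Mukai equivalent to $\cE_Y$. By Proposition~\ref{prop:lift}, we have $k'=k$ and $T(S')\cong T(S)$. So $\Pic(S')$ has the same rank and discriminant as its sublattice $\langle h',c_1',\dots,c_k'\rangle$, and the two coincide. Thus $Y'\in\mathcal Y$.

It remains to describe $\mathcal Y$. Given $Y'\in\mathcal Y$, choose an ordering of its nodes and a Hodge isometry $T(S')\to T(S)$. The Picard and transcendental lattices of a K3 surface have canonically isomorphic discriminant groups. So these choices give an isometry from the discriminant group of $\Pic(S')=\Pi_k$ to that of $\Pic(S)=\Pi_k$, that is, an element $\gamma\in O(\Delta)$. Other choices multiply $\gamma$ on the right by $\{\pm1\}\times\mathfrak S_k$. We obtain a map
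\[
\mathcal Y\longrightarrow O(\Delta)/(\{\pm1\}\times\mathfrak S_k).
\]

This map is injective. Indeed, if $Y'$ and $Y''$ have the same image, we can arrange that they give the same $\gamma$. The resulting Hodge isometry $T(S')\to T(S'')$ then glues with $h'\mapsto h''$, $c_i'\mapsto c_i''$ to a Hodge isometry of $H^2$. The global Torelli theorem gives $Y'\cong Y''$.

A Cremona transformation multiplies $\gamma$ on the right by some $s_I$, and every $I$ is allowed by Lemma~\ref{lem:general}. By Lemma~\ref{lem:group}, the Cremona class of $Y$ already maps onto the coset space. Hence $\mathcal Y$ equals this class and has the stated cardinality. The remaining claims follow from Lemma~\ref{lem:general} and Theorem~\ref{thm:torelli}.
\end{proof}

\subsection{A component with a different Euler form}
\begin{proof}[Proof of Theorem~\ref{thm:three}]
The first decomposition is given by \eqref{eq:sod} and $D^b(Z)=\langle\cE_Y,\cB\rangle$. For the second, we find another exceptional object of $\cE_Y$.

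Let $\Sigma\subset P$ be the strict transform of the plane through the three nodes. The plane section of $B$ is an integral quartic with three singular points. So $C=S\cap\Sigma$ is a smooth rational curve of class $h-c_1-c_2-c_3$. The system $|M|$ defines a morphism $\Sigma\to\PP^2$. It contracts the three lines joining the nodes, which miss $C$, and it takes $C$ to a smooth conic. Therefore $D=f^{-1}(\Sigma)$ is the blow-up of $\PP^1\times\PP^1$ at six points. Let $r_1,r_2$ be the classes of the rulings and $e$ the sum of the six exceptional curves. Then
\[
M|_D=r_1+r_2,\qquad H|_D=2r_1+2r_2-e,\qquad(H-Q_i)|_D=r_1+r_2-e^{(i)},
\]
where $e^{(i)}$ is the preimage of the line joining the two nodes other than $p_i$.

The normal bundle $(M-H)|_D=-r_1-r_2+e$ has no cohomology, so $\cO_D(r_1)$ is exceptional on $Z$. The three divisors
\[
r_1-M|_D=-r_2,\qquad r_1-H|_D=-r_1-2r_2+e,\qquad r_1-(H-Q_i)|_D=-r_2+e^{(i)}
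\]
also have no cohomology, so $\cO_D(r_1)\in\cB_1^\perp$. By \eqref{eq:B1}, $L=\bL_{\cO_Z}\cO_D(r_1)$ is an exceptional object of $\cE_Y$. Since $\chi(\cO_D(r_1))=2$ and $r_1\cdot C=1$, we have
\[
w(L)=(0,h-c_1-c_2-c_3,2)-2(1,0,1)=a_2-a_1-c_1-c_2-c_3.
\]

Define $\cC$ by $\cE_Y=\langle L,\cC\rangle$. Since $Y$ is Hodge general, $a_1,a_2,c_1,c_2,c_3$ is a basis of the integral vectors in $N$. All coordinates of $w(L)$ in this basis are odd. Hence $\frac12x^2\equiv\frac12(x,w(L))\pmod2$ for every integral $x\in N$. By Corollary~\ref{cor:euler}, every $F\in\cC$ satisfies $\chi(F,F)\equiv\chi(F,L)=0\pmod2$. So $\cC$ has an even Euler form and no exceptional object. The other exclusions follow from Corollary~\ref{cor:euler}.

The preimage in $Y$ of a general plane is a smooth del Pezzo surface of degree two, so it contains a line $\ell$ that misses the nodes. The ideal sheaf $I_\ell$ on $Z$ lies in $\tKu(Y)$ and has $\chi(I_\ell,I_\ell)=-1$. Since the Euler form of $\tKu(Y)$ is symmetric, any semiorthogonal decomposition splits it orthogonally. So every refinement of the first decomposition has a component containing an object $F$ with $\chi(F,F)$ odd and negative. In a refinement of the second, every component has an even or a positive definite Euler form.
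\end{proof}

\section{Kuznetsov components of birational quartic double solids}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Enhancements play no role in this section.

\begin{definition}
An object $F$ of $\mathcal T=\Ku(Y)$ or $\mathcal T=\tKu(Y)$ is a \emph{fixed $(-1)$-object} if:
\begin{enumerate}
\item $\Hom(F,G)^\vee\cong\Hom(G,F[2])$ naturally in $G\in\mathcal T$;
\item $\Hom(F,F)=\C$ and $\chi(F,F)=-1$.
\end{enumerate}
\end{definition}

By (1), only finitely many groups $\Ext^n(F,F)$ are nonzero, so $\chi(F,F)$ is defined. Any exact equivalence preserves fixed $(-1)$-objects.

If $F\in\Ku(Y)$ is perfect, then $\pi^*F|_{Q_i}$ is a sum of shifts of $\cO_{Q_i}$, and so $\pi^*F\in\tKu(Y)$. Moreover, $\pi^*$ is fully faithful on perfect complexes.

\begin{lemma}\label{lem:exists}
If $B$ contains a line that misses the nodes, then both $\Ku(Y)$ and $\tKu(Y)$ contain a fixed $(-1)$-object.
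\end{lemma}

\begin{proof}
Let $\ell\subset Y$ be the reduced preimage of the line. Its ideal sheaf $I_\ell$ is perfect, simple and $\tau$-invariant. The sheaves $I_\ell$ and $I_\ell(-H)$ have no cohomology, so $I_\ell\in\Ku(Y)$. Moreover,
\[
\chi(I_\ell,I_\ell)=\chi(\cO_Y)-\chi(\cO_\ell)+\chi(\cO_\ell\otimes\omega_Y)=-1.
\]
Apply Lemma~\ref{lem:serre}(3) to $I_\ell$ and Lemma~\ref{lem:serre}(2) to $\pi^*I_\ell$.
\end{proof}

\begin{lemma}\label{lem:invariant}
If $\Ku(Y)$ or $\tKu(Y)$ contains a fixed $(-1)$-object, then there is an object $F\in\tKu(Y)$ with $\tau F\cong F$, $\Hom(F,F)=\C$ and $\chi(F,F)=-1$.
\end{lemma}

\begin{proof}
First let $F$ be a fixed $(-1)$-object of $\cA=\tKu(Y)$. Then $S_\cA F\cong F[2]$, whereas $S_\cA K_i\cong K_i[3]$. So the bounded complex $\RHom(F,K_i)$ is isomorphic to its own shift by one, and it vanishes. By \eqref{eq:K}, we get $\RHom(F,\tau L_i)=0$ for all $i$. Hence $\tau F\in\cA$, and $\tau F=\rho\tau F=S_\cA F[-2]\cong F$.

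Now let $F_0$ be a fixed $(-1)$-object of $\Ku(Y)$. We have $\Hom(F_0,G[n])=0$ for $n\gg0$ whenever $G\in\Ku(Y)$, by condition (1). The same holds for $G=\cO_Y$ and $G=\cO_Y(H)$ by Serre duality. So it holds for all $G\in D^b(Y)$, including the skyscraper sheaves at the nodes. Thus $F_0$ is perfect.

Put $F=\pi^*F_0$. The cone of $F\to\pi^!F_0=F(Q_1+\dots+Q_k)$ is a sum of shifts of the sheaves $\cO_{Q_i}(-1,-1)$, which receive no morphisms from $\cE_Y$. For $G\in\cE_Y$ we have $\pi_*G\in\Ku(Y)$, and therefore
\[
\Hom(F,G)^\vee\cong\Hom(F_0,\pi_*G)^\vee\cong\Hom(\pi_*G,F_0[2])\cong\Hom(G,\pi^!F_0[2])\cong\Hom(G,F[2]),
\]
naturally in $G$. Lemma~\ref{lem:serre}(2) and the Yoneda lemma give $\tau F\cong F$.
\end{proof}

\begin{proposition}\label{prop:parity}
If $\Ku(Y)$ or $\tKu(Y)$ contains a fixed $(-1)$-object, then there is a class $D\in\Pic(S)$ such that $D\cdot h$ is odd and $D\cdot c_i=0$ for all $i$.
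\end{proposition}

\begin{proof}
Let $F$ be as in Lemma~\ref{lem:invariant}. By Proposition~\ref{prop:cover}(2), $F\cong U(G)$ for some $G\in D^b(S)$. Write $v(G)=(r,D,s)$. For every $F_1\in\cE_Y$, adjunction, Lemma~\ref{lem:mukai}(2) and $\tau F\cong F$ give
\[
(v(G),w(F_1))=-\chi(F,F_1)=\tfrac12(w(F),w(F_1)).
\]
Taking $F_1=L_i$ shows that $D\cdot c_i=0$ and that $w(F)\in\Lambda$. Taking $F_1=F$ gives $w(F)^2=2$, so $w(F)$ is one of $\pm a_1,\pm a_2$. By Lemma~\ref{lem:mukai}(3), we have $(v(G),x)=\frac12(w(F),x)$ for all $x\in N$. For $x=a_1+a_2=(0,h,-2)$, this reads $D\cdot h+2r=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be branched along the quartic of Proposition~\ref{prop:example}, and let $Y'$ be its Cremona transform. By Proposition~\ref{prop:cremona}, they are birational and have four nodes each. In both cases the nodes are not coplanar, so both threefolds are factorial. They are irrational by \cite{CPS}. The last assertion of the theorem follows from Corollary~\ref{cor:euler}.

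By Lemma~\ref{lem:exists}, both $\Ku(Y)$ and $\tKu(Y)$ contain a fixed $(-1)$-object. On $S'=S$, formula \eqref{eq:cremona} gives
\[
h'-c_1'=2h-2c_1-c_2-c_3-c_4.
\]
By Proposition~\ref{prop:example}(2), it follows that $D\cdot h'\equiv D\cdot c_1'\pmod2$ for every $D\in\Pic(S')$. So Proposition~\ref{prop:parity}, applied to $Y'$, shows that neither $\Ku(Y')$ nor $\tKu(Y')$ contains a fixed $(-1)$-object. This proves (2) and (3).
\end{proof}

\end{document}
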